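# The Entropy Barrier for Asynchronous Logics for Hyperproperties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model checking of generalized HyperLTL with stuttering and contexts (GHyperLTL$_{S+C}$) is undecidable, and decidability is usually recovered by restricting the formulas. We ask instead which *systems* can be verified against unrestricted asynchronous specifications. Our main result holds for every set of traces, however it is generated: if the set has positive entropy, then the logic defines multiplication over it, and model checking this one fixed system is undecidable already for existential sentences of context HyperLTL. The barrier is exact for finite-state and pushdown systems, where the full logic is decidable if and only if the entropy is zero. We also determine, for every finite-state system and every finite set of stuttering criteria, whether these criteria can be combined in one decidable logic. As a consequence of independent interest, every expansion of Presburger arithmetic by a set of positive entropy defines multiplication.

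## 1 Introduction

Hyperproperties [10] constrain several executions of a system at once. The standard logic for them, HyperLTL [9], compares executions step by step and has a decidable model-checking problem. Many security and diagnosis requirements, however, compare executions that run at different speeds. This has motivated the fixpoint calculus H$_\mu$ [15], asynchronous HyperLTL [1], and the logics HyperLTL$_S$ and HyperLTL$_C$ [6]. In HyperLTL$_S$, a modality skips the positions at which an observation does not change. In HyperLTL$_C$, a *context* freezes some traces while the others advance. Model checking is undecidable for all four logics.

Bombardelli, Bozzelli, Sánchez and Tonetta [3] combined stuttering, contexts, past modalities and nested quantification in GHyperLTL$_{S+C}$. They proved decidability for its *simple* fragment, which admits a single stuttering criterion and only a limited use of contexts. They also conjectured that this fragment is maximal, on the grounds that dropping either restriction leads to undecidability [6, 7]. Regaud and Zimmermann later showed that model checking the full logic is equivalent to truth in second-order arithmetic [21], and carried out a similar study for asynchronous HyperLTL [22].

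These lower bounds use systems built for the reduction. They leave room for large classes of systems, finite or infinite, on which every asynchronous specification can be checked. The influence of the system has been studied for synchronous HyperLTL, for instance on tree-shaped and acyclic structures [4]. We know of no characterization in the asynchronous setting.

**Our contribution.** We study model checking for one fixed system at a time. The relevant parameter is *entropy*, the exponential growth rate of the number of finite behaviours.

1. *Every* system of positive entropy has an undecidable model-checking problem, even for existential HyperLTL$_C$. For the full logic, the problem is at least as hard as first-order arithmetic (Theorem 3.1). The system need not have a finite description, be closed under limits, or contain loops that can be pumped. It may consist of a single trace.
2. For finite-state and pushdown systems the converse holds: zero entropy makes all of GHyperLTL$_{S+C}$ decidable. For a fair finite-state system, the problem is decidable, equivalent to first-order arithmetic, or equivalent to second-order arithmetic (Theorem 4.1).
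3. Suppose that the simple fragment is extended to a given finite set of stuttering criteria. On a finite-state system, this logic is decidable exactly when the criteria advance in fixed proportions up to a bounded error, or the system is degenerate in a precise sense. Both conditions are decidable (Theorem 5.2).

Thus, on each individual finite-state system, either both restrictions of [3] can be dropped together, or neither can be dropped (Corollary 5.5).

The first result needs a new kind of reduction, since nothing is known about the system except a growth rate. We use an invariant measure to find a word whose successive occurrences can be followed by freely chosen data. This step is inspired by the near-independence along returns to a long block that Downarowicz and Lacroix established for processes of positive entropy [12]. The decision procedures adapt classical ideas: Presburger descriptions of bounded languages and flat systems [14, 11], and resynchronization under bounded delay [13]. The proportionality condition is analogous to the balance equations of synchronous dataflow [18].

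## 2 Background

Fix a finite set AP of propositions and let $\Sigma=2^{\mathrm{AP}}$. A *trace* is a word in $\Sigma^\omega$, and a *system* is a nonempty set $L$ of traces. We write $w[i,j)$ for the factor $w(i)\cdots w(j-1)$. If $\mathrm{Fact}_n(L)$ is the set of length-$n$ factors of traces in $L$, the *entropy* of $L$ is
$$h(L)=\lim_{n\to\infty}\tfrac1n\log_2|\mathrm{Fact}_n(L)|.$$
A system is *finite-state* if it is accepted by a Büchi automaton, or equivalently, if it is the trace set of a fair finite Kripke structure. It is *pushdown* if it is accepted by a Büchi pushdown automaton.

**Clocks.** PLTL denotes LTL with past. A *clock*, or stuttering criterion, is a finite set $\Gamma$ of PLTL formulas. A *change* occurs at a position $i>0$ of a trace if some formula of $\Gamma$ has different values at $i-1$ and $i$. Position $i$ is a *$\Gamma$-tick* if $i=0$, or a change occurs at $i$, or no change occurs from $i$ on. Every trace has infinitely many $\Gamma$-ticks, and they are PLTL-definable. The clock $\emptyset$ ticks everywhere.

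**The logic GHyperLTL$_{S+C}$ [3].** Formulas are given by
$$\varphi::=\top\mid p[x]\mid\neg\varphi\mid\varphi\vee\varphi\mid\exists x.\varphi\mid\langle C\rangle\varphi\mid \mathbf X_\Gamma\varphi\mid \mathbf Y_\Gamma\varphi\mid\varphi\,\mathbf U_\Gamma\,\varphi\mid\varphi\,\mathbf S_\Gamma\,\varphi,$$
where the *context* $C$ is a nonempty set of trace variables. An assignment maps variables to *pointed traces* $(\sigma,i)$ with $\sigma\in L$, and $p[x]$ tests $p$ at the pointer of $x$. The quantifier selects a trace with pointer $0$. The modality $\langle C\rangle$ makes $C$ the current context; initially the context contains all variables.

A forward $\Gamma$-step moves each pointer in the context to the next $\Gamma$-tick of its trace. A backward step moves each to the previous tick, and is defined if these pointers are all positive. (We follow [21] in ignoring pointers outside the context here.) Next, yesterday, until and since have their usual meaning with respect to these steps. We use the derived modalities $\mathbf F$, $\mathbf G$ and $\mathbf O$ (once), and omit the subscript $\emptyset$.

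**Fragments.** HyperLTL$_C$ consists of the prenex, past-free sentences whose only clock is $\emptyset$. Such a sentence is *existential* if all its quantifiers are. For a finite nonempty set $\mathcal C$ of clocks, the fragment $\mathsf S[\mathcal C]$ is given by
$$\varphi::=\psi[x]\mid\neg\varphi\mid\varphi\vee\varphi\mid\exists^{\mathsf P}x.\varphi\mid \mathbf X_\Gamma\varphi\mid \mathbf Y_\Gamma\varphi\mid\varphi\,\mathbf U_\Gamma\,\varphi\mid\varphi\,\mathbf S_\Gamma\,\varphi\qquad(\Gamma\in\mathcal C).$$
Here $\psi[x]$ evaluates a PLTL formula $\psi$ on the pointed trace $x$, the quantifier $\exists^{\mathsf P}$ selects a trace with an arbitrary pointer, and the modalities move all pointers. These constructs are definable using contexts. The simple fragment of [3] is the union of the logics $\mathsf S[\{\Gamma\}]$.

*Model checking $L$ against a fragment* is the problem of deciding whether a given sentence of the fragment holds in $L$.

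**A first-order counterpart.** Let $\mathfrak N(L)$ be the two-sorted structure consisting of $(\mathbb N,<,+)$, the set $L$, and the relations "$p\in x(i)$". Let $\mathfrak N^\#(L)$ be its expansion by the functions $\#_\Gamma(x,i)$, which count the $\Gamma$-ticks of $x$ in $[0,i]$.

**Lemma 2.1.** *Sentences of GHyperLTL$_{S+C}$ translate effectively into first-order sentences about $\mathfrak N^\#(L)$. First-order sentences about $\mathfrak N(L)$ translate effectively into GHyperLTL$_{S+C}$.*

*Proof.* The relation "$n$ forward (or backward) $\Gamma$-steps lead from $(x,i)$ to $(x,i')$" is definable from $\#_\Gamma$ and $+$. So the semantics can be written down directly.

Conversely, represent each number by the pointer of an auxiliary trace variable, and keep the pointers of the other trace variables at $0$. Put $\mathit{zero}(i)=\langle i\rangle\neg\mathbf Y\top$ and $\mathit{eq}(i,j)=\langle i,j\rangle\mathbf O(\mathit{zero}(i)\wedge\mathit{zero}(j))$. A number quantifier becomes $\exists i.\langle i\rangle\mathbf F$. The atom $p\in x(i)$ becomes $\langle x\rangle\mathbf F(p[x]\wedge\mathit{eq}(x,i))$. For distinct variables, $i+j=l$ becomes $\langle i,l\rangle\mathbf O(\mathit{zero}(i)\wedge\mathit{eq}(j,l))$. The remaining atoms are definable from these. ∎

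## 3 Undecidability over Systems of Positive Entropy

**Theorem 3.1 (Entropy barrier).** *Let $L$ be any system with $h(L)>0$.*

1. *Multiplication is first-order definable in $\mathfrak N(L)$. Hence truth in first-order arithmetic reduces to model checking $L$ against GHyperLTL$_{S+C}$.*
2. *Model checking $L$ against existential HyperLTL$_C$ is undecidable.*

Throughout this section, $h=h(L)>0$.

### 3.1 Storing Arbitrary Lists

Let $w$ and $u$ be finite words and let $r\ge1$. Let $e_1<\dots<e_K$ be the positions $e$ with $|u|\le e\le|w|-r$ and $w[e-|u|,e)=u$. The *list of $(w,u,r)$* is the sequence of words $w[e_j,e_j+r)$, for $j=1,\dots,K$. It records what follows each occurrence of the marker $u$.

A word $w$ is a *clean factor* of $L$ if $w=\sigma[i,j)$ for some $\sigma\in L$ whose suffixes from the positions $i,\dots,j$ are pairwise distinct.

**Lemma 3.2.** *For every $r\geq1$ there is a set $V\subseteq\Sigma^r$ with $|V|\ge2^{hr}$ such that every nonempty finite sequence over $V$ is the list of $(w,u,r)$, for some clean factor $w$ of $L$ and some prefix $u$ of $w$.*

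*Proof.* Let $X\subseteq\Sigma^{\mathbb Z}$ be the set of two-sided words all of whose finite factors occur in $L$. It is compact and shift-invariant. Fix $m$. By compactness there is an $l$ such that every length-$m$ word that occurs in $L$ with $l$ letters on each side also occurs in $X$. Therefore
$$|\mathrm{Fact}_n(L)|\le|\Sigma|^{2l+m}\,|\mathrm{Fact}_m(X)|^{n/m}.$$
Letting $n$ and then $m$ tend to infinity shows that $X$ has entropy $h$.

We use three standard facts from ergodic theory [23].

- The subshift $X$ carries an ergodic shift-invariant probability measure $\mu$ of entropy $h$.
- The conditional entropy of $x[0,r)$ given the *past* $x(-1),x(-2),\dots$ is $rh$.
- Since $h>0$, each individual past and each individual future has measure zero, by the Shannon–McMillan–Breiman theorem. So almost surely neither is ultimately periodic.

*Choice of $V$.* Let $g_v(x)$ be the conditional probability that $x[0,r)=v$, given the past of $x$. The distribution $(g_v(x))_v$ has mean entropy $rh$. So with positive probability its support has at least $2^{hr}$ elements. Hence there are a set $V$ of at least this size and a $\delta\in(0,1)$ such that
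$$G=\{x: g_v(x)\ge\delta\text{ for all }v\in V\}$$
has positive measure. Membership in $G$ depends only on the past.

*Choice of $u$.* Let $v_1,\dots,v_K\in V$ be given, and put $\eta=\delta^K/(2K)$. Write $[u]$ for the event $x[-|u|,0)=u$. By Lévy's zero-one law, $\mu\big(G\mid[x[-m,0)]\big)$ tends to $1$ for almost every $x\in G$. Take such an $x$ with a non-periodic past, and put $u=x[-m,0)$ for a large $m>r$. Then $\nu=\mu(\,\cdot\mid[u])$ satisfies $\nu(G)\ge1-\eta$, and $u$ has no period of length at most $r$. In particular, distinct occurrences of $u$ are more than $r$ positions apart.

*Choice of $w$.* Draw $y$ according to $\nu$. Let $0=e_1<e_2<\cdots$ be the nonnegative positions immediately preceded by $u$; by Poincaré recurrence there are almost surely infinitely many. The first-return map to $[u]$ preserves $\nu$. So the shift $y_j$ of $y$ by $e_j$ also has distribution $\nu$.

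Let $E_j$ be the event that $y[e_i,e_i+r)=v_i$ for all $i\le j$. Since $e_{j-1}+r<e_j$, the event $E_{j-1}$ can be read off the past of $y_j$, by inspecting the $j-1$ preceding occurrences of $u$. Thus $E_{j-1}=\{y_j\in D\}$ for an event $D$ that depends only on the past. As $[u]$ also depends only on the past,
$$\nu(E_j)=\int_Dg_{v_j}\,d\nu\ \ge\ \delta\,\nu(D\cap G)\ \ge\ \delta\,\nu(E_{j-1})-\eta .$$
It follows that $\nu(E_K)\ge\delta^K-K\eta>0$.

Choose $y\in E_K$ whose future is not ultimately periodic, and put $w=y[-|u|,e_K+r)$. The list of $(w,u,r)$ is $v_1,\dots,v_K$. The suffixes of $y$ from the positions $-|u|,\dots,e_K+r$ are pairwise distinct. A finite factor of $y$ witnesses this, and that factor occurs in $L$. So $w$ is clean. ∎

### 3.2 Defining Multiplication

We have no control over the words in $V$. We nevertheless extract exact numbers from them, using the length $\mathrm{lcp}(v,v')$ of the longest common prefix. Put
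$$\varepsilon=\frac h{2\log_2|\Sigma|},\qquad k=\lceil2/\varepsilon\rceil .$$
A *group* is a sequence of $4k$ words of length $r$, read as $k$ quadruples. If the $j$-th quadruple is $(v,v',v'',v''')$, let $\Delta_j=\mathrm{lcp}(v,v')-\mathrm{lcp}(v'',v''')$. The group *denotes* $d\in\mathbb N$ if, for some $j$, we have $\Delta_j=jd$ and $\Delta_i=0$ for all $i\ne j$. A group denotes at most one number.

A triple $(w,u,r)$, with $u$ a nonempty prefix of $w$, is a *table* if the following conditions hold.

- Its list has the form $v_*,\,g_0,\,v_*,\,g_1,\dots,v_*,\,g_n$ with $n\ge1$, where the $g_i$ are groups in which the separator $v_*$ does not occur.
- The groups denote numbers $d_0,\dots,d_n$ with $d_0=0$, $d_1=1$ and $d_{i+2}-d_{i+1}=d_{i+1}-d_i+2$.

In a table, $d_i=i^2$ for all $i$. We call $n$ its *size*.

Being a table is a first-order property of $|u|$ and $r$ in the finite word $w$, equipped with order and addition on its positions. Indeed, addition defines equality of factors. This gives the entries of the list, their successor relation, and lcp. The separator is the first entry, and $k$ is a constant.

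**Lemma 3.3.** *For every $n\ge1$ there are tables $(w,u,r)$ of size $n$ with $w$ an arbitrarily long clean factor of $L$.*

*Proof.* Take a large $r\ge kn^2$ and the set $V$ of Lemma 3.2. Choose $v_*\in V$ and put $V'=V\setminus\{v_*\}$, so that $|V'|\ge2^{hr/2}$. Let
$$S=\{\mathrm{lcp}(v,v'): v,v'\in V',\ v\ne v'\}\subseteq[0,r).$$
Distinct words of $V'$ differ at a position in $S$. Hence $|V'|\le|\Sigma|^{|S|}$, and $|S|\ge\varepsilon r$.

Let $d\le n^2$. The sets $S,S+d,\dots,S+kd$ lie in $[0,2r)$, and their sizes add up to more than $2r$. So two of them meet, and $jd=s-s'$ for some $1\le j\le k$ and $s,s'\in S$. Use words witnessing $s$ and $s'$ as the $j$-th quadruple, and four equal words in each other quadruple. This gives a group over $V'$ that denotes $d$.

Do this for $d=0,1,4,\dots,n^2$, insert the separators, and apply Lemma 3.2. ∎

*Proof of Theorem 3.1(1).* In $\mathfrak N(L)$, a factor is specified by a trace and two numbers. By Lemma 3.3, $s=i^2$ holds if and only if some factor carries a table in which two consecutive groups denote $s$ and $s+2i+1$. So squaring is definable, and then so is multiplication, by $2ij+i^2+j^2=(i+j)^2$. Apply Lemma 2.1. ∎

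The case of a single trace is already of interest.

**Corollary 3.4.** *If the characteristic word of $P\subseteq\mathbb N$ has exponentially many factors, then $(\mathbb N,+,P)$ defines multiplication.*

For the square-free numbers, definability of multiplication was obtained by number-theoretic means in [2].

### 3.3 The Existential Fragment

*Proof of Theorem 3.1(2).* By the unsolvability of Hilbert's tenth problem [20], it is undecidable whether a finite system of equations of the forms $i=1$, $i+j=l$ and $s=i^2$ has a solution in $\mathbb N$. Given such a system, let $\theta$ be a first-order sentence about finite words with addition that says:

> the word carries a table, and some positions solve the equations, with squares looked up in that table.

If any word satisfies $\theta$, the equations are solvable. If they are solvable, a clean factor of $L$ satisfies $\theta$, by Lemma 3.3. We may assume that the atoms of $\theta$ are $p(i)$ and $i+j=l$.

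To evaluate $\theta$, we quantify existentially over enough trace variables and require them all to hold the same trace. Write
$$z\equiv z'\quad\text{for}\quad\langle z,z'\rangle\,\mathbf G\bigwedge_{p\in\mathrm{AP}}(p[z]\leftrightarrow p[z']).$$
This says that the two pointers start equal suffixes. Past-free formulas cannot distinguish such pointers. For a fresh variable $z$, whose pointer is still $0$, write $[z:=z']\varphi$ for $\langle z\rangle\mathbf F(z\equiv z'\wedge\varphi)$.

The rest of the matrix is $\langle a\rangle\mathbf F\,[b:=a]\,\langle b\rangle\mathbf F\,\theta^*$. It selects the factor that starts at $a$ and stops just before the first position, from $a$ on, equivalent to $b$. The positions of this factor are pairwise inequivalent, since otherwise the suffixes would cycle without reaching that of $b$. Every clean factor can be selected. The translation $\theta^*$ commutes with Boolean connectives, and
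$$\begin{aligned}
p(i)^*&=p[z_i],\\
(\exists i.\varphi)^*&=[z_i:=a]\ \langle z_i\rangle\big(z_i\not\equiv b\ \ \mathbf U\ (z_i\not\equiv b\wedge\varphi^*)\big),\\
(i+j=l)^*&=[z:=a]\,[z':=z_i]\ \langle z,z'\rangle\big((z\not\equiv z_j\wedge z'\not\equiv b)\ \mathbf U\ (z\equiv z_j\wedge z'\equiv z_l)\big).
\end{aligned}$$
In the last line, $z$ reaches $z_j$ after exactly $j$ steps. Meanwhile $z'$ moves from $i$ to $i+j$ and cannot pass $b$. By induction, $\theta^*$ holds if and only if the selected factor satisfies $\theta$. So $L$ satisfies the resulting sentence if and only if the equations are solvable. ∎

## 4 Decidability of Model Checking against Full GHyperLTL$_{S+C}$

We now show that the barrier is exact for the standard models of finite-state and recursive programs.

**Theorem 4.1.** *Let $L$ be a pushdown system. Model checking $L$ against GHyperLTL$_{S+C}$ is decidable if and only if $h(L)=0$. This condition is decidable, and a single algorithm handles all pushdown systems that satisfy it.*

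*If $L$ is finite-state and $h(L)>0$, the problem is equivalent to truth in first-order arithmetic when $L$ is countable, and to truth in second-order arithmetic otherwise.*

Call a system *semilinear* if it is a finite union of sets
$$\{w_1^{n_1}\cdots w_k^{n_k}w^\omega:\ (n_1,\dots,n_k)\in P\},$$
where $w_1,\dots,w_k,w$ are nonempty words and $P$ is Presburger-definable.

**Proposition 4.2.** *Given a semilinear system $L$ and a GHyperLTL$_{S+C}$ sentence, one can decide whether $L$ satisfies it.*

*Proof.* By Lemma 2.1, it suffices to interpret $\mathfrak N^\#(L)$ effectively in Presburger arithmetic. Represent a trace by a member of the union and a tuple $\bar n\in P$.

Fix $\Gamma$ and consider the finite words $w_1^{n_1}\cdots w_k^{n_k}w^n$. Tag each position with the index of the part containing it, and mark one position. Also flag the positions up to the mark that are $\Gamma$-ticks of the trace obtained by appending $w^\omega$. These decorated words form an effectively regular language, because PLTL properties are $\omega$-regular and the continuation is fixed. By Parikh's theorem, the relation between $\bar n$, the marked position, its letter and the number of flags is Presburger-definable. This defines both $p\in x(i)$ and $\#_\Gamma(x,i)$. ∎

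*Proof of Theorem 4.1.* The configurations from which a Büchi pushdown automaton has an accepting run form an effectively regular set [5]. So the set $\mathrm{Pre}(L)$ of finite prefixes of $L$ is effectively context-free. The same holds for $\{u:uw^\omega\in L\}$, for each nonempty $w$.

A context-free language either has exponential growth or is *bounded*, that is, contained in some $w_1^*\cdots w_k^*$ [8, 17]. Boundedness is decidable, and suitable words $w_i$ can be computed [14].

If $\mathrm{Pre}(L)$ grows exponentially, then $h(L)>0$ and Theorem 3.1 applies. If it is bounded, then $L$ has polynomially many factors of each length, so $h(L)=0$. In this case every trace has the form $w_1^{n_1}\cdots w_{j-1}^{n_{j-1}}w_j^\omega$. For each $j$, Parikh's theorem shows that the exponent tuples yielding traces of $L$ are effectively Presburger-definable. Proposition 4.2 applies.

Now let $L$ be finite-state with $h(L)>0$, and write it as a finite union of nonempty sets $UW^\omega$. Suppose first that, in each $W$, all words commute. Then all traces are ultimately periodic and $L$ is countable. Such traces can be coded by numbers, so $\mathfrak N^\#(L)$ is interpretable in first-order arithmetic. Theorem 3.1 gives the converse reduction.

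Otherwise $L\supseteq u\{v_0,v_1\}^\omega$ for two distinct words $v_0,v_1$ of a common length $\ell$, and $L$ is uncountable. Let $v_0(j)\neq v_1(j)$. As $x$ ranges over $L$, the set $\{i:x(|u|+\ell i+j)=v_1(j)\}$ ranges over all subsets of $\mathbb N$. Together with Theorem 3.1, this interprets second-order arithmetic in $\mathfrak N(L)$. The converse reduction is the upper bound of [21]. ∎

**Remark 4.3.** Beyond pushdown systems, zero entropy allows both outcomes. The single trace on which $p$ holds exactly at the squares has zero entropy, and squaring is definable from it. On the other hand, sample a square wave at an irrational rate and with an arbitrary phase $\rho$: let $p\in\sigma_\rho(i)$ if and only if the fractional part of $\rho+i\sqrt2$ is below $1/2$. For this uncountable system, $\mathfrak N(L)$ is interpretable in $(\mathbb R,<,+,\mathbb Z,\sqrt2\,\mathbb Z)$, whose theory is decidable [16]. So all sentences whose only clock is $\emptyset$ can be checked on it.

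## 5 Model Checking with Several Stuttering Criteria

We turn to the other restriction of the simple fragment. Fix a finite-state system $L$ and a finite nonempty set $\mathcal C$ of clocks.

### 5.1 Balanced and Thin Systems

Annotate each position of each trace with the set of clocks in $\mathcal C$ that tick there. Let $\mathcal A$ be a Büchi automaton for the annotated traces in which every state lies on an accepting run. A *cycle* is a nonempty path of $\mathcal A$ from a state to itself. Its *tick vector* in $\mathbb N^{\mathcal C}$ counts the ticks of each clock along it.

**Definition 5.1.** $L$ is *balanced* for $\mathcal C$ if the tick vectors of the cycles span a one-dimensional space. It is *thin* for $\mathcal C$ if, whenever two cycles start in the same state and one of them contains a tick, their labels commute.

Both conditions are decidable. For the first, it suffices to inspect the simple cycles. For the second, take one cycle with a tick at each state that has such a cycle, and test whether all cycle labels at that state are powers of its primitive root.

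**Theorem 5.2.** *Model checking $L$ against $\mathsf S[\mathcal C]$ is decidable if and only if $L$ is balanced or thin for $\mathcal C$. The algorithm is uniform in $L$ and $\mathcal C$.*

For example, consider a bounded buffer that transfers arbitrary data and may stall for any finite time. Let the clock $I$ tick at its inputs and the clock $O$ at its outputs. The system is balanced for $\{I,O\}$. So one can check arbitrary sentences that mix these clocks, such as the noninterference requirement
$$\forall x.\forall y.\exists z.\ \mathbf G_I(\mathit{high}[x]\leftrightarrow\mathit{high}[z])\wedge\mathbf G_O(\mathit{out}[y]\leftrightarrow\mathit{out}[z]).$$
If the clock $\emptyset$ is added, model checking the same buffer becomes undecidable.

### 5.2 The Decidable Cases

Fix a sentence $\varphi$ of $\mathsf S[\mathcal C]$. The *view* of a pointed trace keeps only the pointer position and the ticks of clocks in $\mathcal C$. It marks the pointer, and records at each kept position which clocks tick and which PLTL atoms of $\varphi$ hold. No other position is visited during evaluation. So the truth of $\varphi$ depends only on the set of views of pointed traces of $L$. This set is effectively $\omega$-regular.

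**Proposition 5.3.** *If $L$ is thin or balanced, one can decide whether $L$ satisfies $\varphi$.*

*Proof. Thin systems.* Take a Büchi automaton for the pointed traces of $L$, annotated with ticks and atom values. Between two kept positions, remove cycles from an accepting run, retaining one visit to an accepting state if there is one. This preserves the view. Hence, for a computable $N$, all views already arise in the finite-state system $L'\subseteq L$ of traces having a tick in every $N$ consecutive positions.

Consider a path of $\mathcal A$ labelled by an annotated factor of $L'$. It makes at most $N$ steps inside a strongly connected component without ticks. Inside a component with a tick, thinness implies that its label is determined by its first state and its length. So $L'$ has polynomially many factors of each length, and Theorem 4.1 applies to $L'$.

*Balanced systems.* An accepting cycle contains ticks of every clock. So the tick vectors lie on a line spanned by a strictly positive integer vector $s$. Fix $\Gamma_0\in\mathcal C$. Every path decomposes into cycles and a simple path. Hence, for a computable $c$, the tick counts $t_\Gamma$ along any path satisfy
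$$|t_\Gamma-(s_\Gamma/s_{\Gamma_0})\,t_{\Gamma_0}|\le c.\tag{1}$$

Cut each view before every $\Gamma_0$-tick. By (1), the pieces have bounded length, so we treat them as letters of a finite alphabet. We translate $\varphi$ into monadic second-order logic over $(\mathbb Z,<)$, which is decidable by Büchi's theorem. A trace variable is represented by a view, written piece by piece on a final segment of $\mathbb Z$. Its current pointer is represented by an integer and an index within a piece. An assignment is *$D$-close* if these integers differ pairwise by at most $D$.

Let $\Pi$ be $D$-close and let $\Gamma\in\mathcal C$. For each variable, count the $\Gamma$-ticks after its pointer in the pieces up to an integer $\tau$. By (1), these counts differ from one another by at most a computable constant, depending on $D$ but not on $\tau$. The differences can therefore be guessed with set quantifiers and verified locally. By (1) again, any number of simultaneous $\Gamma$-steps leads from $\Pi$ to a $D'$-close assignment, for a computable $D'$.

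Whether a $D'$-close assignment $\Pi'$ is reached from $\Pi$ by the same number of steps on every trace is thus a local condition on the guessed differences. So this relation is definable. Backward steps are symmetric.

Now translate by induction on the formula, with $D$ as a parameter. For until and since, quantify over the final and intermediate assignments using this relation, and translate the operands with parameter $D'$. Single steps and atoms are immediate. For $\exists^{\mathsf P}$, guess a view and place its marked piece at the integer of an existing pointer, or anywhere if there is none. ∎

### 5.3 The Undecidable Case

**Proposition 5.4.** *If $L$ is neither thin nor balanced, model checking $L$ against $\mathsf S[\mathcal C]$ is undecidable.*

*Proof.* We reduce from the halting problem for two-counter machines. Since ticks are PLTL-definable, PLTL formulas may refer to the annotated word.

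*Encoding words.* Let $a,b$ be non-commuting labels of cycles at one state, at least one of which contains a tick. Put $\alpha=a^2b^2$ and $\beta=b^2a^2$. These words are distinct and have the same length and tick vector. Moreover $\alpha$ is primitive, since $a^2b^2=c^j$ with $j\geq2$ forces $a$ and $b$ to commute [19].

Encode the symbols of any required finite alphabet by *blocks* $\alpha^N\beta w\beta$, where $w\in\{\alpha,\beta\}^M$ and $N\ge M+8$. In a concatenation of blocks, an occurrence of $\alpha^N$ overlaps the initial power of some block in at least $3|\alpha|$ letters. By primitivity, it is aligned with the factors $\alpha$ and $\beta$. It follows that $\alpha^N\beta$ occurs only at the beginnings of blocks, so block boundaries are locally recognizable.

For suitable fixed $u$ and $z$, the word $u\,c_1\cdots c_n\,z$ is an annotated trace of $L$ for all blocks $c_1,\dots,c_n$. Using an end symbol, PLTL can say that a trace starts with $u$ followed by such an encoding. It can also evaluate any PLTL property of the encoded word. All blocks have the same tick vector $t\neq0$. By choosing $N$, we can make its entries divisible by any prescribed positive integer.

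*Choice of two clocks.* One of the following holds for two clocks, which we call $1$ and $2$, and a cycle with label $d$ and tick vector $t'$.

- **(a)** $t_1>0$, $t'_1>0$ and $t'_2=0$.
- **(b)** $t_1,t_2,t'_1,t'_2>0$ and $t_1/t'_1>t_2/t'_2$.

Indeed, if $t$ has a zero entry, then (a) holds with $d=\alpha$. If $t$ is strictly positive and some nonzero tick vector has a zero entry, then (a) holds again. Otherwise (b) holds, because $L$ is not balanced. We choose $N$ so that $t_i=a_it'_i$ for a positive integer $a_i$, where $i=1$ in case (a) and $i=1,2$ in case (b).

For a PLTL property $A$ of blocks, let $A_i$ say that the current position is the first $i$-tick of a block satisfying $A$.

*Claim.* For PLTL properties $A,B,C$ of blocks, there is an $\mathsf S[\mathcal C]$ formula $\mathit{Mid}(x)$ with the following property. Suppose that the pointer of $x$ satisfies $A_1$, that $B$ holds $m\ge1$ blocks later, and that $C$ holds a further $n\ge1$ blocks later. Suppose that $A,B,C$ hold nowhere else in this interval. Then $\mathit{Mid}(x)$ holds if and only if $m=n$.

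*Proof of the claim in case (a).* A *gap* consists of the positions strictly between two consecutive $2$-ticks. Iterating $d$ shows that, for some constant $c\ge1$ and every $j\ge1$, some trace has a gap with exactly $jt'_1+c$ ticks of clock $1$. In a gap with more than $c$ such ticks, let $\mathit{beg}$ mark the first and $\mathit{end}$ the $c$-th from the last. Both are PLTL-definable. Call the number of $1$-steps from $\mathit{beg}$ to $\mathit{end}$ the *length* of the gap. Every positive multiple of $t'_1$ is the length of some gap.

Write $\mathit{Fwd}(\phi,\psi)$ for $\neg(\phi\vee\psi)\,\mathbf U_1\,(\phi\wedge\psi)$, and $\mathit{Bwd}(\phi,\psi)$ for the same formula with $\mathbf S_1$. The formula $\mathit{Mid}$ advances along clock $1$ to the first position satisfying $B_1[x]$, and there asserts
$$\begin{aligned}\exists^{\mathsf P}y.\Big(&\mathit{end}[y]\wedge\mathit{Bwd}(\mathit{beg}[y],A_1[x])\ \wedge\\
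&\exists^{\mathsf P}y'.\big(\mathit{beg}[y']\wedge\mathit{Fwd}(\mathit{end}[y'],C_1[x])\wedge\mathbf Y_2\,\mathit{Fwd}(\mathit{end}[y],\mathit{end}[y'])\big)\Big).\end{aligned}$$
The first two comparisons select gaps of lengths $mt_1$ and $nt_1$, which exist. The modality $\mathbf Y_2$ sends $y$ and $y'$ to the ticks that open these gaps. The last comparison then tests that the two lengths agree.

*Proof of the claim in case (b).* Let $u'$ label a path from an initial state to the cycle $d$. Every prefix of $u'd^\omega$ extends to an annotated trace. Let $Z$ say that the current position is at least $|u'|$ and that the word up to it is a prefix of $u'd^\omega$. This is PLTL-definable by comparing letters at distance $|d|$.

The formula $\mathit{Mid}$ selects a trace $y$ pointed at a fixed position $o$. It then makes four successive walks, each stopping at the first position that satisfies its target:

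1. forward along clock $2$ to $B_2[x]$;
2. forward along clock $1$ to $C_1[x]$;
3. backward along clock $2$ to $B_2[x]$;
4. backward along clock $1$ to $A_1[x]$.

It requires $Z[y]$ at every visited position. Nested until and since modalities express this.

Since every block begins with $\alpha$, the walks take $mt_2+c_1$, $nt_1+c_2$, $nt_2+c_3$ and $mt_1+c_4$ steps, for constants $c_1,\dots,c_4$. While $Z$ holds, $t_i$ additional steps of clock $i$ shift $y$ by exactly $a_i|d|$ positions. So the final position of $y$ is
$$o+\kappa+(a_2m+a_1n-a_2n-a_1m)|d|\;=\;o+\kappa+(a_1-a_2)(n-m)|d|,$$
where $\kappa$ depends only on $o$ modulo $|d|$. The formula finally tests that $y$ is at position $o+\kappa$. As $a_1>a_2$, this forces $m=n$.

Conversely, if $m=n$, the walks never go more than a constant distance below $o$. Fix $o$ large enough to absorb this constant. Then any $y$ with sufficiently many copies of $d$ is a witness. This proves the claim.

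*Encoding computations.* Take a two-counter machine that starts with both counters at zero and whose first instruction leaves them unchanged. Encode a run as a sequence of *rows*, one for each instruction executed. Every symbol of row $j$ carries that instruction and the residue of $j$ modulo $3$. There are three tracks, each with exactly one mark per row. Track $0$ marks the first symbol. The offsets of the marks on tracks $1$ and $2$ are the counter values before the instruction.

A PLTL formula checks this format and the following conditions.

- No mark lies in the last two symbols of a row.
- Both counters are zero in the first two rows.
- The instructions follow the control flow from the initial one, respect the zero tests, and end in the halting instruction.

Fix a track. Let $\pi_j$ be the position of its mark in row $j$, counted in blocks from the start of the encoding. Let $\delta_j\in\{-1,0,1\}$ be the update that the instruction of row $j$ applies to the corresponding counter, with $\delta_j=0$ on track $0$. For every three consecutive rows we require
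$$(\pi_{j+2}-\pi_{j+1})-(\pi_{j+1}-\pi_j)=\delta_{j+1}-\delta_j.\tag{2}$$
If the first row has length $\ell$, these equations say that $\pi_{j+1}-\pi_j=\ell+\delta_j$ on every track. So the rows start at equal distances and the offsets are updated correctly. Conversely, every halting run has such an encoding for large $\ell$.

Equation (2) says that $\pi_{j+1}$ is the midpoint of $\pi_j$ and $\pi_{j+2}-(\delta_{j+1}-\delta_j)$. For each track and each residue of $j$, these three positions are given by PLTL properties $A,B,C$. Marks on a track are at least three blocks apart, so the hypotheses of the claim hold.

Our sentence asserts that some trace $x$, pointed at $0$, satisfies the PLTL conditions and the nine formulas $\mathbf G_1(A_1[x]\to\mathit{Mid}(x))$. It holds in $L$ if and only if the machine halts. ∎

Propositions 5.3 and 5.4 prove Theorem 5.2. We can now treat both restrictions of the simple fragment together.

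**Corollary 5.5.** *Let $L$ be finite-state. If $h(L)=0$, model checking $L$ against full GHyperLTL$_{S+C}$ is decidable. If $h(L)>0$, it is undecidable against existential HyperLTL$_C$, and also against $\mathsf S[\{\emptyset,\Gamma\}]$ for a suitable clock $\Gamma$.*

*Proof.* Only the last assertion remains. If $h(L)>0$, an automaton for $L$ has two cycles with non-commuting labels at a state on an accepting run. As above, we obtain distinct words $\alpha,\beta$ of equal length, with $\alpha$ primitive, such that $u\{\alpha,\beta\}^*z\subseteq L$. Let $\Gamma$ consist of the formula "$\alpha\beta$ begins here".

By primitivity, $\alpha\beta$ does not occur in a power of $\alpha$. So the traces $u\alpha^n\beta z$ have arbitrarily long intervals without a $\Gamma$-tick, and $L$ is not balanced for $\{\emptyset,\Gamma\}$, by (1). It is not thin either. Since $\emptyset$ ticks everywhere, the counting argument in Proposition 5.3 would otherwise give $h(L)=0$. ∎

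## 6 Conclusion

We have shown that positive entropy alone makes asynchronous model checking undecidable, regardless of how a system is described. For finite-state and pushdown systems it is the only obstruction. For logics that combine several stuttering criteria, the balanced systems form a decidable class that includes systems of positive entropy, and every finite-state system that is neither balanced nor thin is undecidable.

Two questions remain open. The first concerns intermediate growth: does every system with superpolynomially many factors have an undecidable model-checking problem? Our proof relies on an invariant measure of positive entropy and does not cover this case. The second is the exact complexity of the decidable cases.
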